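\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}

\title[Equivalence of the canonical metrics]{A Short Proof of the Equivalence of the Canonical Metrics on the Moduli Space of Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Liu, Sun and Yau \cite{lsy1} that the K\"ahler-Einstein, Ricci, perturbed Ricci, asymptotic Poincar\'e, McMullen and Teichm\"uller metrics on the moduli space of Riemann surfaces are all equivalent. The main step is to compare the Ricci metric with the Teichm\"uller metric on one surface at a time, by means of Chebyshev's inequality and the Cayley-Hamilton theorem. No estimate on degenerating surfaces is made. We then use the equivalence to recover their theorem that the perturbed Ricci metric has negatively pinched holomorphic sectional curvature.

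The Teichm\"uller metric is a complete Finsler metric, and Royden \cite{roy} identified it with the Kobayashi metric. McMullen \cite{mc} constructed a K\"ahler metric equivalent to it. The complete K\"ahler-Einstein metric is due to Cheng-Yau \cite{cy} and Mok-Yau \cite{my}, and its equivalence with the Teichm\"uller metric was a conjecture of Yau, settled in \cite{lsy1}. Yeung \cite{ye1,ye2} found a short proof of this part of the theorem from the Bers embedding and the Schwarz lemma; see also \cite{lsy2}. His argument applies to metrics which are determined by the complex structure of the Teichm\"uller space.

The Ricci metric is defined differently, as minus the Ricci form of the Weil-Petersson metric. The proofs of its equivalence with the other metrics that we know of all analyze the degeneration of hyperbolic surfaces. Trapani \cite{tra} estimated it near the boundary of the moduli space and proved its completeness. In \cite{lsy1} its entries are estimated case by case, by expanding the harmonic Beltrami differentials on collars and constructing approximate solutions of an elliptic equation. Melrose and Zhu \cite{mz} later obtained a full expansion by the methods of singular analysis.

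Our method is to replace this analysis by linear algebra. The Weil-Petersson curvature formula bounds the Ricci metric from below by a weighted $L^2$ norm, the weight being the Bergman density. This observation is used by Wolf and Wu \cite{ww} for the scalar curvature, and the density also appears in the Ricci curvature estimates of \cite{bw,wuy}. The new point is Lemma \ref{key}, which says that the weighted norm controls the supremum norm uniformly on the whole moduli space. Indeed, discarding a set of small weight and projecting back to the harmonic differentials is an operator of bounded norm and of determinant at least $\frac12$, so it has a bounded inverse.

To state the results we fix some notation. Let $\T_g$ and $\M_g$ be the Teichm\"uller space and the moduli space in genus $g\ge2$, and let $n=3g-3$. We write $h$ for the Weil-Petersson metric, $\tau$ for the Ricci metric, $\widetilde\tau=\tau+Ch$ for the perturbed Ricci metric with constant $C>0$, and $\|\cdot\|_T$ for the Teichm\"uller norm. For a Hermitian metric $\gamma$, the squared length of a vector $v$ is $\gamma(v)$. Two metrics are \emph{equivalent} if the ratio of the lengths they assign to nonzero vectors lies between two positive constants. Our first result has explicit constants.

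\begin{theorem}\label{thmA}
Every tangent vector $v$ of $\T_g$ satisfies
\[
\frac{1}{24\cdot16^{n}}\,\|v\|_T^2\le\tau(v)\le18n\,\|v\|_T^2 .
\]
\end{theorem}

This is proved in Section \ref{sec3}. From it we obtain in Section \ref{sec4} the main theorem, which comprises Theorems 1.1, 1.4 and 1.5 of \cite{lsy1} and their corollary.

\begin{theorem}\label{thmB}
On $\M_g$ the Ricci metric, the perturbed Ricci metric with any constant $C>0$, the K\"ahler-Einstein metric, the asymptotic Poincar\'e metric and the McMullen metric are all equivalent to the Teichm\"uller metric, that is, to the Kobayashi metric.
\end{theorem}

For the K\"ahler-Einstein metric we follow Yeung, with the volume comparison reduced to one interior maximum. For the asymptotic Poincar\'e metric we use only the topology and the orbifold charts of the Deligne-Mumford compactification. As in \cite{lsy1}, McMullen's comparison of his metric with the Teichm\"uller metric is quoted; here it serves only to add his metric to the list.

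In \cite{lsy1} the comparison with the K\"ahler-Einstein metric is deduced from curvature estimates. We go in the opposite direction, and in Section \ref{sec5} we derive the following result, which contains Theorem 1.3 of \cite{lsy1}. No formula for the curvature of $\tau$ is needed.

\begin{theorem}\label{thmC}
For every $C\ge0$ the metric $\tau+Ch$ is complete and has bounded curvature tensor. In particular its holomorphic sectional, bisectional and Ricci curvatures are bounded. If $C$ is large enough, its holomorphic sectional curvature lies between two negative constants.
\end{theorem}

The proof also gives the leading term of the curvature of $\tau$ in the pinching directions, though not the rate of convergence found in Theorem 1.2 of \cite{lsy1}. See Remark \ref{rate}.

The paper is arranged as follows. Section \ref{sec2} collects the classical facts that we use. Sections \ref{sec3} and \ref{sec4} contain the whole proof of the equivalence theorem. Section \ref{sec5} treats the curvature. It needs one estimate of Masur, whose proof is recalled in the appendix.

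\section{The Weil-Petersson metric}\label{sec2}

In this section we recall the harmonic projection, the curvature formula and the Bers embedding.

Give $X\in\T_g$ its hyperbolic metric $\rho|dz|^2$ of curvature $-1$, with Laplacian $\Delta\le0$ and area element $dA$. The area is $4\pi(g-1)$. The tangent space at $X$ is the space $H_X$ of harmonic Beltrami differentials $\overline\varphi/\rho$, where $\varphi$ is a holomorphic quadratic differential, and
\[
h(\mu,\nu)=\int_X\mu\overline\nu\,dA .
\]
Let $P$ be the orthogonal projection of the $L^2$ Beltrami differentials onto $H_X$. A bounded Beltrami differential $\nu$ represents the tangent vector $P\nu$, so $\|\mu\|_T=\inf\{\|\nu\|_\infty: P\nu=\mu\}$.

\begin{lemma}[Ahlfors]\label{proj}
We have $\|P\nu\|_\infty\le3\|\nu\|_\infty$. Consequently
\begin{equation}\label{supT}
\|\mu\|_T\le\|\mu\|_\infty\le3\|\mu\|_T\qquad\text{for all }\mu\in H_X.
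\end{equation}
\end{lemma}

\noindent{\bf Proof.} Uniformize $X$ by the unit disc $\D$, with a given point lifted to $0$. The projection is given by the reproducing formula \cite{ahl}
\[
P\nu(z)=\frac3\pi(1-|z|^2)^2\int_\D\frac{\nu(w)}{(1-\bar zw)^4}\,d^2w .
\]
Thus $P\nu(0)$ is three times the Euclidean mean of $\nu$ over $\D$. \qed

\medskip
We use the sign convention of \cite{lsy1}. The curvature tensor of a K\"ahler metric $\gamma$ is
\[
R^\gamma_{i\bar jk\bar l}=\pa_k\pa_{\bar l}\gamma_{i\bar j}-\gamma^{p\bar q}\,\pa_k\gamma_{i\bar q}\,\pa_{\bar l}\gamma_{p\bar j}.
\]
Writing $R^\gamma(v)=R^\gamma(v,\bar v,v,\bar v)$, the holomorphic sectional curvature is $-R^\gamma(v)/\gamma(v)^2$. The Ricci metric is
\[
\tau_{i\bar j}=\pa_i\pa_{\bar j}\log\det h=h^{k\bar l}R^h_{i\bar jk\bar l}.
\]
Let $D=(1-\frac12\Delta)^{-1}$. This operator is self-adjoint with $0\le D\le1$ on $L^2(X)$. It fixes the constants, and by the maximum principle it preserves pointwise inequalities. The formula of Tromba \cite{tro} and Wolpert \cite{wo1} reads
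\begin{equation}\label{TW}
R^h_{i\bar jk\bar l}=\int_X\big(D(\mu_i\overline{\mu_j})\,\mu_k\overline{\mu_l}+D(\mu_i\overline{\mu_l})\,\mu_k\overline{\mu_j}\big)\,dA ,
\end{equation}
where $\mu_i\in H_X$ represents $\pa_i$.

\begin{lemma}[Wolf \cite{wolf}]\label{wolf}
If $\mu\in H_X$, then $D(|\mu|^2)\ge\frac13|\mu|^2$.
\end{lemma}

\noindent{\bf Proof.} Let $f=|\mu|^2=|\varphi|^2/\rho^2$. Off the zeros of $\varphi$ we have $\Delta\log f=-4$, so $\Delta f\ge-4f$. By continuity $(1-\frac12\Delta)f\le3f$ everywhere. Now apply $D$. \qed

\medskip
Finally, the Bers embedding centered at $X$ is a biholomorphism $\beta_X$ of $\T_g$ onto a domain in $H_X$. Here we identify a Schwarzian derivative $\varphi$ on the lower half plane with $-2(\operatorname{Im}z)^2\varphi(\bar z)\in H_X$. Then $\beta_X(X)=0$, the differential of $\beta_X$ at $X$ is the identity, and the theorems of Ahlfors-Weill and Nehari give
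\begin{equation}\label{bers}
\{\|\mu\|_\infty<1\}\subset\beta_X(\T_g)\subset\{\|\mu\|_\infty\le3\}.
\end{equation}
By Royden's theorem $\|\cdot\|_T$ is the Kobayashi norm of $\T_g$, normalized to be Euclidean at the center of $\D$. See \cite[\S2]{mc} for these facts.

\section{The Ricci metric and the supremum norm}\label{sec3}

In this section we prove Theorem \ref{thmA}. The surface $X$ is fixed throughout. Let $e_1,\dots,e_n$ be an $h$-orthonormal basis of $H_X$. The Bergman density is
\[
\cB=\sum_{\alpha=1}^n|e_\alpha|^2,\qquad\text{so that}\qquad\int_X\cB\,dA=n .
\]

\begin{lemma}\label{two}
For $\mu\in H_X$ we have $\frac13\int_X|\mu|^2\cB\,dA\le\tau(\mu)\le2n\|\mu\|_\infty^2$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{TW},
\[
\tau(\mu)=\int_XD(|\mu|^2)\,\cB\,dA+\sum_\alpha\int_XD(\mu\overline{e_\alpha})\,\overline\mu e_\alpha\,dA .
\]
In the first integral $\frac13|\mu|^2\le D(|\mu|^2)\le\|\mu\|_\infty^2$. Since $0\le D\le1$, each of the other $n$ integrals lies between $0$ and $\|\mu\|_\infty^2$. \qed

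\medskip
The next lemma closes the gap between these two bounds.

\begin{lemma}\label{key}
For $\mu\in H_X$ we have $\|\mu\|_\infty^2\le8\cdot16^n\int_X|\mu|^2\cB\,dA$.
\end{lemma}

\noindent{\bf Proof.} Assume $\mu\ne0$. Define $\lambda>0$ by $\lambda^2=2\int_X|\mu|^2\cB\,dA$, and let $E=\{|\mu|>\lambda\}$. Chebyshev's inequality gives $\int_E\cB\,dA\le\frac12$. Consider the operator
\[
S:H_X\to H_X,\qquad S\nu=P(\mathbf 1_{X\setminus E}\,\nu).
\]
By Lemma \ref{proj} we have $\|S\nu\|_\infty\le3\|\nu\|_\infty$ for all $\nu$, and $\|S\mu\|_\infty\le3\lambda$. Hence
\begin{equation}\label{powers}
\|S^k\mu\|_\infty\le3^k\lambda\qquad\text{for }k\ge1.
\end{equation}

On the other hand $h(\nu-S\nu,\nu)=\int_E|\nu|^2\,dA$. So $I-S$ is Hermitian and nonnegative, with trace $\int_E\cB\,dA\le\frac12$. The eigenvalues of $S$ are therefore $1-\epsilon_i$ with $\epsilon_i\ge0$ and $\sum\epsilon_i\le\frac12$. Their elementary symmetric functions $c_j$ satisfy
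\[
0\le c_j\le\binom nj,\qquad c_n=\det S\ge1-\sum\epsilon_i\ge\frac12 .
\]
By the Cayley-Hamilton theorem $c_n\mu=\sum_{k=1}^n(-1)^{k-1}c_{n-k}S^k\mu$. Together with \eqref{powers} this gives
\[
\frac12\|\mu\|_\infty\le\sum_{k=1}^n\binom nk3^k\lambda\le4^n\lambda .
\]
Squaring proves the lemma. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmA}.} The two lemmas give
\begin{equation}\label{tausup}
\frac1{24\cdot16^n}\|\mu\|_\infty^2\le\tau(\mu)\le2n\|\mu\|_\infty^2 ,
\end{equation}
and the theorem follows from \eqref{supT}. \qed

\medskip
Since $h(\mu)\le4\pi(g-1)\|\mu\|_\infty^2$, we also obtain

\begin{cor}\label{pert}
For every $C\ge0$ the metric $\tau+Ch$ is equivalent to the Teichm\"uller metric. In particular it is complete.
\end{cor}

\section{Equivalence of the complete metrics}\label{sec4}

In this section we treat the remaining metrics and finish the proof of Theorem \ref{thmB}.

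Given $X\in\T_g$, choose a $\tau$-orthonormal basis of $H_X$. The map $\beta_X$ then realizes $\T_g$ as a domain in $\C^n$, with $X=0$ and $\tau_{i\bar j}(0)=\delta_{ij}$. We call these \emph{Bers coordinates} at $X$. Let $\B_r$ be the Euclidean ball of radius $r$ about $0$. By \eqref{bers} and \eqref{tausup},
\begin{equation}\label{balls}
\overline{\B}_a\subset\T_g\subset\B_b,\qquad\text{where }a=4^{-n}/5,\quad b=5\sqrt n .
\end{equation}

Let $\kappa$ be the complete K\"ahler-Einstein metric, normalized by $\kappa_{i\bar j}=\pa_i\pa_{\bar j}\log\det\kappa$. We need Yau's Schwarz lemma \cite{yau} only for functions: every holomorphic $f:\T_g\to\D$ satisfies
\begin{equation}\label{schwarz}
\frac{2|df(v)|^2}{(1-|f|^2)^2}\le\kappa(v).
\end{equation}
The following argument is essentially that of \cite{ye1,ye2}.

\begin{theorem}\label{KE}
The K\"ahler-Einstein metric is equivalent to the Ricci metric.
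\end{theorem}

\noindent{\bf Proof.} Use Bers coordinates at $X$. Applying \eqref{schwarz} to $f(z)=\langle z,e\rangle/b$ for unit vectors $e$, we see that every eigenvalue of $(\kappa_{i\bar j}(0))$ is at least $2/b^2$.

The function $F=(a^2-|z|^2)^{n+1}\det\kappa$ has an interior maximum on $\overline\B_a$. At that point the complex Hessian of $\log F$ is nonpositive, that is,
\[
(\kappa_{i\bar j})\le(n+1)\big(-\pa_i\pa_{\bar j}\log(a^2-|z|^2)\big).
\]
The right side has determinant $(n+1)^na^2(a^2-|z|^2)^{-n-1}$. So $F\le(n+1)^na^2$ on the ball, and $\det\kappa(0)\le(n+1)^na^{-2n}$. The eigenvalues of $\kappa$ relative to $\tau$ at $X$ thus lie between positive constants depending only on $n$. \qed

\medskip
We turn to the asymptotic Poincar\'e metric. We use two standard properties of the Deligne-Mumford compactification $\Mb_g$; see \cite{ab,be,hk}.

\begin{enumerate}
\item[(i)] $\Mb_g$ is a compact complex orbifold containing $\M_g$ as an open suborbifold. A boundary point $p$, given by a stable curve $X_p$ with $m$ nodes, has an orbifold chart $q:U\to\Mb_g$. Here $U\subset\C^n$ is a bounded domain with pinching coordinates $(t_1,\dots,t_m,s_{m+1},\dots,s_n)$, we have $q(0)=p$, and the part of $U$ over $\M_g$ is $U^*=\{t_1\cdots t_m\ne0\}$.

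\item[(ii)] Smooth surfaces $X_k$ converge to $p$ if and only if, for large $k$, there are maps $X_k\to X_p$ of the following kind. They collapse disjoint simple closed curves to the nodes and are homeomorphisms elsewhere. On each compact set away from the nodes, their inverses are quasiconformal with dilatation tending to $1$.
\end{enumerate}

By (i), a holomorphic disc in $U^*$ lifts to $\T_g$, and a holomorphic disc in $\T_g$ lying over $q(U)$ lifts to $U^*$. An \emph{asymptotic Poincar\'e metric} is a K\"ahler metric on $\M_g$ which near each boundary point is equivalent to
\begin{equation}\label{model}
\sum_{i\le m}\frac{|dt_i|^2}{|t_i|^2(\log|t_i|)^2}+\sum_{j>m}|ds_j|^2 .
\end{equation}
The proof of the next theorem is an instance of the familiar localization principle for the Kobayashi metric.

\begin{theorem}\label{poin}
Near each boundary point the Teichm\"uller metric is equivalent to \eqref{model}. Hence it is equivalent on $\M_g$ to any asymptotic Poincar\'e metric.
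\end{theorem}

\noindent{\bf Proof.} Let $\|\cdot\|_*$ be the Kobayashi norm of $U^*$. The domain $U^*$ lies between two products of $m$ punctured discs and $n-m$ discs. Near $0$ the Kobayashi metrics of both products are equivalent to \eqref{model}, and so the same holds for $\|\cdot\|_*$. Since discs in $U^*$ lift to $\T_g$, we have $\|v\|_T\le\|v\|_*$.

For the converse, suppose that $X_k\to p$ and that the Teichm\"uller distance from $X_k$ to $Y_k$ tends to $0$. Composing the maps in (ii) with the Teichm\"uller maps $Y_k\to X_k$ shows that $Y_k\to p$. Now holomorphic discs do not increase the Kobayashi distance. It follows that there are $r>0$ and a neighborhood $N$ of $p$ with this property: if $f:\D\to\T_g$ is holomorphic and $f(0)$ lies over $N$, then $f(r\D)$ lies over $q(U)$. Such a restricted disc lifts to $U^*$, so $\|v\|_*\le r^{-1}\|v\|_T$ over $N$.

Finitely many of these neighborhoods cover the boundary. Their complement is a compact subset of $\M_g$, on which any two continuous metrics are equivalent. \qed

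\medskip
\noindent{\bf Proof of Theorem \ref{thmB}.} Corollary \ref{pert}, Theorem \ref{KE} and Theorem \ref{poin} cover all the metrics except McMullen's metric $g_{1/\ell}$. That $g_{1/\ell}$ is equivalent to the Teichm\"uller metric is \cite[Theorem 1.1]{mc}. \qed

\section{The curvature of the perturbed Ricci metric}\label{sec5}

In this section we prove Theorem \ref{thmC}. We first bound all derivatives of $h$ and $\tau$. The idea of extending to the quasi-Fuchsian space and applying Cauchy's estimates is McMullen's \cite{mc}, and it was applied to $h$ by Burns, Masur and Wilkinson \cite{bmw}. Here we apply it to a quotient of Jacobians.

\begin{lemma}\label{bdd}
There is $r=r(g)>0$ such that, in Bers coordinates at any point, the functions $h_{i\bar j}$ and $\tau_{i\bar j}$ and all their derivatives are bounded on $\B_r$ by constants depending only on $g$ and the order of the derivative.
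\end{lemma}

\noindent{\bf Proof.} For $z,w\in\T_g$ set
\[
K_{i\bar j}(z,w)=h_w\Big(\frac{\pa\beta_w}{\pa z_i}(z),\frac{\pa}{\pa w_j}\Big),\qquad\text{so that}\quad K_{i\bar j}(z,z)=h_{i\bar j}(z).
\]
This function is holomorphic in $(z,\bar w)$. Indeed, as a Schwarzian derivative $\beta_w(z)$ equals $\sigma(z,\bar w)-\sigma(w,\bar w)$, where $\sigma(z,\bar w)$ is the projective structure induced on the conjugate of the surface $w$ by simultaneous uniformization. The map $\sigma$ is holomorphic \cite[\S2]{mc}. Differentiation in $z$ removes the second term, and $K_{i\bar j}$ is a fixed multiple of the natural pairing of the quadratic differential $\pa\sigma/\pa z_i$ with $\pa/\pa\bar w_j$.

Use the coordinates to identify the target of $\beta_w$, which is the tangent space at $w$, with $\C^n$. By \eqref{balls} we have $\|v\|_T\ge|v|/b$ on $\T_g$ and $\|v\|_T\le2|v|/a$ on $\B_{a/2}$. The first inequality, with \eqref{supT} and \eqref{bers}, gives $|\beta_w|\le3b$. The second shows that $h$ is uniformly bounded on $\B_{a/2}$. By Cauchy's estimates the first two derivatives of $\beta_w$ are uniformly bounded on $\B_{a/2}$, and $d\beta_w(w)=I$. So there is $r=r(g)<a/4$ such that, for $z,w\in\B_{2r}$, the function $K$ is uniformly bounded and $J(z,w)=\det d\beta_w(z)$ satisfies $|J-1|<\frac12$.

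Since $\det K(z,w)=J(z,w)\det h(w)$, the principal logarithm
\[
\Phi(z,w)=\log\frac{J(z,w)}{J(0,w)}=\log\frac{\det K(z,w)}{\det K(0,w)}
\]
is uniformly bounded and holomorphic in $(z,\bar w)$ on $\B_{2r}\times\B_{2r}$. The function $\Phi(z,z)$ differs from $\log\det h(z)$ by an antiholomorphic function, so it is a potential for $\tau$. Cauchy's estimates for $K$ and $\Phi$ finish the proof. \qed

\medskip
To determine the sign of the curvature we need the following form of Masur's estimate \cite{ma}. It involves no derivatives of $h$. We write $L_i=-\log|t_i|$.

\begin{lemma}\label{masur}
In pinching coordinates near a boundary point, the covectors $ds_j$ have bounded Weil-Petersson length. Moreover there is a continuous function $\chi$ such that, uniformly for $s$ near $0$,
\[
\log\det h=-\sum_{i\le m}\log\big(|t_i|^2L_i^3\big)+\chi(s)+o(1)\qquad\text{as }t\to0.
\]
\end{lemma}

The proof is in the appendix. We now show that $\tau$ is negatively curved in every direction in which $h$ is small.

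\begin{lemma}\label{thin}
There is $\epsilon>0$ such that $R^\tau(v)\ge\frac1{2n}$ whenever $\tau(v)=1$ and $h(v)\le\epsilon$.
\end{lemma}

\noindent{\bf Proof.} Suppose instead that $\tau(v_k)=1$, $h(v_k)\to0$ and $R^\tau(v_k)<\frac1{2n}$. The base points leave every compact subset of $\M_g$. So we may assume that they converge to a boundary point, and write them as $(t^k,s^k)\to0$. Put $L_i^k=-\log|t_i^k|$. On a fixed small polydisc $Q$ about $0\in\C^m\times\C^{n-m}$ define, for large $k$,
\[
\psi_k(w,s)=\big(t_1^ke^{-L_1^kw_1},\dots,t_m^ke^{-L_m^kw_m},s\big)\in U^* .
\]
This is a local biholomorphism taking $(0,s^k)$ to the base point of $v_k$. Along it $L_i=L_i^k(1+\re w_i)$, so \eqref{model} pulls back to $\sum(1+\re w_i)^{-2}|dw_i|^2+\sum|ds_j|^2$. By Theorems \ref{thmA} and \ref{poin}, the metrics $\tau_k=\psi_k^*\tau$ are uniformly equivalent to the Euclidean metric on $Q$.

Lift $\psi_k$ to $\T_g$ and use Bers coordinates at the image of $0$. The lifts vanish at $0$ and are bounded by $b$. By Cauchy's estimates we can shrink $Q$, independently of $k$, so that they map $Q$ into $\B_r$ and have uniformly bounded derivatives of each order. By Lemma \ref{bdd}, the sequence $\tau_k$ is bounded in $C^\infty(Q)$.

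Since $\log|t_i|$ is pluriharmonic, Lemma \ref{masur} shows that $\tau_k$ has a potential which converges uniformly to $-3\sum\log(1+\re w_i)+\chi(s)$. Thus $\tau_k$ converges as a current, and hence smoothly, to the product metric
\[
\tau_\infty=\sum_{i\le m}\frac{3\,|dw_i|^2}{4(1+\re w_i)^2}+\sum_{j,l>m}\pa_j\pa_{\bar l}\chi\,ds_j\,d\bar s_l .
\]
It is positive definite by the uniform equivalence above. Each of its first $m$ factors has holomorphic sectional curvature $-\frac23$.

Regard $v_k$ as a vector at $(0,s^k)\in Q$. A subsequence converges to a $\tau_\infty$-unit vector $v$ at $0$. Since $h(v_k)\to0$, the first part of Lemma \ref{masur} gives $ds_j(v)=0$ for all $j$. Let $x_1,\dots,x_m$ be the squared lengths of the components of $v$, so that $\sum x_i=1$. Along the subsequence,
\[
R^\tau(v_k)\to\frac23\sum x_i^2\ge\frac2{3m}>\frac1{2n},
\]
a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmC}.} Completeness is in Corollary \ref{pert}. At the origin of Bers coordinates we have $\tau+Ch\ge I$, so Lemma \ref{bdd} bounds the curvature tensor. In particular there is $M$ such that $|R^\tau(v)|\le M$ when $\tau(v)=1$.

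For the sign we use the inequality $R^{\tau+Ch}(v)\ge R^\tau(v)+CR^h(v)$ of H.~Wu \cite{wuh}. It holds because, in any coordinates,
\[
R^\gamma(v)=\min_{\xi\in\C^n}\big\{\pa_v\pa_{\bar v}\gamma(v,v)+2\re\,\pa_v\gamma(v,\xi)+\gamma(\xi,\xi)\big\},
\]
and the expression in braces is linear in $\gamma$. By \eqref{TW}, Lemma \ref{wolf} and the Cauchy-Schwarz inequality,
\[
R^h(\mu)\ge\frac23\int_X|\mu|^4\,dA\ge\frac{h(\mu)^2}{6\pi(g-1)} .
\]
Take $C\ge6\pi(g-1)(M+1)\epsilon^{-2}$, and let $\tau(v)=1$. If $h(v)\le\epsilon$, then $R^{\widetilde\tau}(v)\ge\frac1{2n}$ by Lemma \ref{thin}. If $h(v)>\epsilon$, then $R^{\widetilde\tau}(v)\ge-M+(M+1)=1$. Since $\widetilde\tau$ is equivalent to $\tau$, its holomorphic sectional curvature has a negative upper bound. \qed

\begin{rem}\label{rate}
The convergence $\tau_k\to\tau_\infty$ holds for every sequence $(t^k,s^k)\to0$. So for $i\le m$, as $(t,s)\to0$,
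\[
\tau_{i\bar i}=\frac{3+o(1)}{4|t_i|^2L_i^2},\qquad R^\tau_{i\bar ii\bar i}=\frac{3+o(1)}{8|t_i|^4L_i^4},
\]
while $R^\tau_{j\bar jj\bar j}=O(1)$ for $j>m$. In \cite{lsy1} the $o(1)$ is sharpened to $O(\sum L_i^{-1}+\sum|s_j|)$. Our argument does not give this rate, and Theorems \ref{thmB} and \ref{thmC} do not need it.
\end{rem}

\section{Appendix: the proof of Lemma \ref{masur}}

We recall the proof of Masur's estimate in the form used above. Multiplying the $t_j$ by constants does not affect the lemma, so we may assume that the surface $X_{t,s}$ contains the disjoint necks
\[
N_j=\{z_jw_j=t_j,\ |z_j|\le1,\ |w_j|\le1\},\qquad j\le m.
\]
We use two facts about this family.

\begin{enumerate}
\item[(a)] The hyperbolic metrics of the fibers are continuous on the total space with the nodes removed \cite{be,wo2}.

\item[(b)] The covectors $dt_i/t_i$ for $i\le m$ and $ds_i$ for $i>m$ are represented by quadratic differentials $\varphi_1,\dots,\varphi_n$, which extend over the whole chart as a holomorphic frame of regular quadratic differentials. On $N_j$ we have $\varphi_i=f_{ij}\,(dz_j/z_j)^2$, where $f_{ij}$ is holomorphic in $z_j,w_j$ and the other parameters and has constant Laurent coefficient $-\delta_{ij}/\pi$ \cite{ma,wo3}. In particular $f_{ij}=-\delta_{ij}/\pi+O(|z_j|+|w_j|)$.
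\end{enumerate}

Let $G_{ik}=\int\varphi_i\overline{\varphi_k}\,\rho^{-2}dA$ be the Weil-Petersson Gram matrix of this frame. Then $(\det h)^{-1}=\det G\cdot\prod|t_i|^2$.

On $N_j$ put $L=L_j$ and $z_j=e^{-x+\sqrt{-1}\theta}$ with $0\le x\le L$, and let $d=\min(x,L-x)$. Write the hyperbolic metric as $y^{-2}(dx^2+d\theta^2)$. By (a), $y$ is uniformly bounded on the two boundary circles, say by $2A/\pi$. We claim that
\[
\frac L\pi\sin\frac{\pi x}L\le y\le\frac{L+2A}\pi\sin\frac{\pi(x+A)}{L+2A}\le A+d .
\]
The first inequality is the Schwarz lemma for the inclusion of the neck. The second holds on the boundary circles by the choice of $A$. It then holds inside by the maximum principle, since minus the logarithm of either side solves $u_{xx}+u_{\theta\theta}=e^{2u}$. The third follows from $\sin\vartheta\le\min(\vartheta,\pi-\vartheta)$.

The neck contributes $\int f_{ij}\overline{f_{kj}}\,y^2\,dx\,d\theta$ to $G_{ik}$. By the claim,
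\[
\frac{L^3}\pi\le\int_{N_j}y^2\,dx\,d\theta\le\frac{(L+2A)^3}\pi .
\]
By (b) the integrand is $\pi^{-2}\delta_{ij}\delta_{kj}\,y^2+O\big(e^{-d}(A+d)^2\big)$. The error term has bounded integral, and its integral over $\{d>d_0\}$ tends to $0$ uniformly as $d_0\to\infty$. Away from the nodes everything is continuous, by (a) and (b).

Hence $G_{ii}=\pi^{-3}L_i^3(1+o(1))$ for $i\le m$, and all other entries of $G$ are bounded. This proves the assertion about $ds_j$. Moreover, as $t\to0$, the block $(G_{ik})_{i,k>m}$ converges uniformly in $s$ to the Gram matrix $G_0(s)$ of $\varphi_{m+1},\dots,\varphi_n$ on $X_{0,s}$. This matrix is continuous, and it is positive definite because the $\varphi_i$ form a frame. Dividing the $i$-th row and column of $G$ by $L_i^{3/2}$ for each $i\le m$, we find
\[
\det G\cdot\prod_{i\le m}L_i^{-3}\to\pi^{-3m}\det G_0(s).
\]
The lemma follows with $\chi=-\log(\pi^{-3m}\det G_0)$. \qed

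\end{document}
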